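# Inception display calculi capture exactly the elementary logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Domenico, Greco and Palmigiano proved cut elimination for display calculi extended with the higher-order structural rules that the algorithm ALBA extracts from inductive axioms. We extend this to all inception rules satisfying a simple linearity condition, and we determine which logics such rules present. In any countable signature of normal lattice expansions, they are exactly the logics of first-order definable classes of frames. One rule per axiom suffices. This class of logics strictly contains the inductive ones.

## 1. Introduction

### Known results

Kracht [Kr] characterised the tense logics that can be presented by analytic structural display rules. Ciabattoni and Ramanayake [CR] and Greco et al. [GMPTZ, GJLPT] extended this work. For logics of normal lattice expansions (LE-logics), the corresponding axioms are the analytic inductive ones.

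The strongest general result for display calculi that I know is due to De Domenico, Greco and Palmigiano [DGP]. Following Schroeder-Heister [SH], they allow a premise to be a *contract*, which supplies fresh structure constants and temporary rules. They translate every inductive axiom into such *inception rules*. Their main theorem is cut elimination for these ALBA-generated rules.

There are two related results outside display logic. Dyckhoff and Negri [DN] treat arbitrary first-order frame conditions in labelled calculi, whose sequents contain relational atoms and auxiliary predicates. Hodkinson [Ho] axiomatises the modal logics of elementary classes of Kripke frames by means of hybrid formulas.

### New results

Section 2 defines *hereditarily analytic* inception rules, called *analytic* for short. They use the structural language of [DGP] and include all ALBA-generated rules.

Let $\mathbf D(\mathcal R)$ be the basic display calculus extended by a set $\mathcal R$ of analytic structural rules. It *presents* the set of sequents $A\vdash B$ between formulas that it derives. A logic is *elementary* if it is the logic $\operatorname{Log}K$ of a class $K$ of polarity-based frames defined by a set of first-order sentences.

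**Theorem A.** Every $\mathbf D(\mathcal R)$ has effective cut elimination and the subformula property.

**Theorem B.** An LE-logic is presented by some $\mathbf D(\mathcal R)$ if and only if it is elementary. More precisely:

1. Every $\mathbf D(\mathcal R)$ presents an elementary logic.
2. If a sequent $\alpha$ is valid in an elementary class $K$, then $\alpha$ has a cut-free derivation in $\mathbf D(\{R_\alpha\})$ for a single analytic structural rule $R_\alpha$ true in $K$.
3. If $\mathrm{Ax}$ axiomatises $\operatorname{Log}K$, then $\{R_\alpha:\alpha\in\mathrm{Ax}\}$ presents $\operatorname{Log}K$.

Thus finitely many rules suffice for a finitely axiomatisable elementary logic. In a finite signature, $R_\alpha$ can be computed from $\alpha$ and an enumeration of axioms for $K$.

**Theorem C.** A classical normal modal logic is presented by some $\mathbf D(\mathcal R)$ if and only if it is the logic of an elementary class of Kripke frames.

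**Theorem D.** There is one analytic structural rule $\mathsf P$ such that, for every $\mathcal R$, the calculus $\mathbf D(\mathcal R\cup\{\mathsf P\})$ presents the logic of the complete LEs satisfying $\mathcal R$.

Theorem A contains the main theorem of [DGP]. Inductive axioms are canonical and have first-order correspondents [CP, Theorems 7.1 and 6.1], so Theorem B covers all inductive logics. Section 9 gives an explicit finite calculus for a logic with no inductive axiomatisation.

It is conjectured in [DGP] that a certain class of inception calculi, defined in De Domenico's thesis, captures exactly the inductive logics. I have not compared that definition with the one used here and make no claim about it.

## 2. The calculi

### Algebras and structures

Fix a countable LE-signature $(\mathcal F,\mathcal G)$. Formulas are built from atoms using $\top,\bot,\wedge,\vee$ and the connectives of $\mathcal F\cup\mathcal G$.

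There are two *sorts*, $+$ (precedent) and $-$ (succedent). Write $\le^+$ for $\le$ and $\le^-$ for $\ge$. Assign sorts $s_0,\dots,s_n$ to each $n$-ary connective $h$ as follows.

- Put $s_0=-$ if $h\in\mathcal F$, and $s_0=+$ if $h\in\mathcal G$.
- For $i\ge1$, put $s_i=-s_0$ if $h$ is monotone in coordinate $i$, and $s_i=s_0$ if it is antitone.

An *LE* is a bounded lattice with operations $h$ that send finite $\le^{s_i}$-joins in coordinate $i$ to $\le^{-s_0}$-joins. It is *complete* if the lattice is complete and this holds for all joins. A *logic* is the set of sequents valid in some class of LEs. A set of sequents *axiomatises* the least logic containing it.

Each $h$ has structural connectives $h_0,\dots,h_n$, namely its structural counterpart $h_0$ and the residuals of that counterpart. The connective $h_i$ has sort $-s_i$ and takes arguments $(U_j)_{j\ne i}$ of sorts $s_j$. We write the result as $h_i(\vec U)$.

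*Structures* are built with these connectives from formulas and *names*. Each formula $A$ occurs in both sorts, written $A^+$ and $A^-$ when necessary. There are countably infinitely many names of each sort. They are the uninstantiable variables of [DGP]. We omit the structural constants $\hat\top,\check\bot$, which have no rules there.

A *sequent* is $U\vdash V$, with $U$ of sort $+$ and $V$ of sort $-$. Both $U\bowtie V$ and $V\bowtie U$ denote this sequent. The *base rules* are as follows.

- The axioms $p\vdash p$, $\ U\vdash\top$ and $\bot\vdash V$.
- Display: from $h_i(\vec U)\bowtie U_i$ infer $h_j(\vec U)\bowtie U_j$.
- From $U\vdash A_1$ and $U\vdash A_2$ infer $U\vdash A_1\wedge A_2$. From $A_i\vdash V$ infer $A_1\wedge A_2\vdash V$. The rules for $\vee$ are dual.
- (h1) From $h_0(\vec A)\bowtie V$ infer $h(\vec A)\bowtie V$.
- (h2) From $U_i\bowtie A_i$ for $1\le i\le n$ infer $h_0(\vec U)\bowtie h(\vec A)$.

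The formula introduced by a rule is *principal*. In $p\vdash p$ both occurrences are principal.

### Inception rules

Now let sequents also contain sorted metavariables. *Rules* and *contracts* are given by

$$R::=\forall\vec X\,(C_1,\dots,C_m\Rightarrow S),\qquad C::=[S]^{\Delta}_{\vec a}.$$

Here $S$ is a sequent, $m\ge0$, and $\Delta$ is a finite set of rules. A rule binds its metavariables $\vec X$, and a contract binds its names $\vec a$. We call $S$ the *conclusion* of the rule or the *aim* of the contract. An ordinary premise is a contract with $\Delta$ and $\vec a$ empty. Bound symbols may be renamed, and substitution avoids capture.

**Definition.** A rule or contract is *hereditarily analytic* if every rule $\forall\vec X(\dots\Rightarrow S)$ occurring in it, at any depth, satisfies the following condition:

> $S$ contains each member of $\vec X$ exactly once, no other metavariable, and no formula.

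An expression is *pure* if it contains no formulas. A *structural rule* is a pure rule with no free names or metavariables.

All rules and contracts below are analytic. In particular, formulas and free metavariables occur in them only in aims.

ALBA-generated rules are analytic. By their description in [DGP, §3.2], the variables quantified by a rule occur exactly once in its conclusion, and every other variable in that conclusion is a name bound by a contract.

For a name $a$ and a structure or metavariable $U$ of the same sort, we abbreviate

$$a\preceq U\ :=\ \forall Z\,(U\bowtie Z\Rightarrow a\bowtie Z).$$

A *context* $\Gamma$ is a finite set of rules without free metavariables. The calculus $\mathbf D(\mathcal R)$ derives judgements $\Gamma\rhd S$, where $S$ has no metavariables. The notation $\Gamma\rhd[S]^\Delta_{\vec a}$ means $\Gamma\cup\Delta\rhd S$, with $\vec a$ chosen not free in $\Gamma$. The calculus has the base rules in every context, and the following inference:

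> If $\forall\vec X(C_1,\dots,C_m\Rightarrow S)\in\mathcal R\cup\Gamma$ and $\sigma$ substitutes structures for $\vec X$, then from $\Gamma\rhd C_j\sigma$ for all $j$ infer $\Gamma\rhd S\sigma$.

Thus rules available when a contract is opened remain available inside it. The argument of [DGP] also uses this convention when it moves derivations into contracts.

From now on, $\Gamma\rhd S$ asserts **cut-free** derivability. A sequent is *derivable* if it is derivable in the empty context. Permuting names and enlarging the context (*weakening*) preserve derivability, the height of a derivation, and its last rule.

## 3. Proof of Theorem A

Fix a signed formula $A^s$ and a structure $U$ of sort $s$. Write $E\rightsquigarrow E'$ if $E'$ results from $E$ by replacing some structural leaves $A^s$, possibly none, by $U$. For contexts, $\Gamma\rightsquigarrow\Gamma'$ means that each $R\in\Gamma$ has some $R'\in\Gamma'$ with $R\rightsquigarrow R'$.

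The next lemma is Belnap's substitution argument [Be], applied to the context as well as the sequent.

**Lemma 1.** Let $\Gamma_0$ satisfy:

> (H) If $\Delta\supseteq\Gamma_0$ and $\Delta\rhd A^s\bowtie V$ has a derivation with this $A^s$ principal in the last step, then $\Delta\rhd U\bowtie V$.

If $\Gamma\rhd S$, $\ S\rightsquigarrow S'$ and $\Gamma\rightsquigarrow\Gamma'\supseteq\Gamma_0$, then $\Gamma'\rhd S'$.

*Proof.* We use induction on height.

Suppose the last rule is a base rule. Each parametric structure occurs once in its conclusion. Copy the replacements made in these structures to the premises, apply the induction hypothesis, and reapply the rule. This gives $S'$, unless a principal occurrence of $A^s$ must also be replaced. There is at most one such occurrence and it is a whole side of the sequent, so (H) finishes this case.

Otherwise the last step applies some $R=\forall\vec X(\vec C\Rightarrow S_0)$ with a substitution $\sigma$. If $R\in\mathcal R$, put $R'=R$. If not, choose $R'\in\Gamma'$ with $R\rightsquigarrow R'$.

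Since $S_0$ contains no formula, $R'=\forall\vec X(\vec C'\Rightarrow S_0)$. Since each $X$ occurs once in $S_0$, we have $S'=S_0\sigma'$, where $\sigma(X)\rightsquigarrow\sigma'(X)$ for all $X$. Hence $C_j\sigma\rightsquigarrow C_j'\sigma'$.

Choose the bound names of these contracts fresh for $U$ and $\Gamma'$. The induction hypothesis gives $\Gamma'\rhd C_j'\sigma'$ for each $j$. Now apply $R'$. ∎

We show by induction on $A$ that $\Gamma\rhd U\vdash A$ and $\Gamma\rhd A\vdash V$ imply $\Gamma\rhd U\vdash V$, for all $\Gamma,U,V$.

*Case 1: $A$ is principal in both last steps.* If $A$ is an atom, the conclusion is an axiom. The cases $\top$ and $\bot$ cannot occur. For $\wedge$ and $\vee$, use one cut on an immediate subformula. For $A=h(\vec A)$, the last steps are (h1) and (h2). Display each $A_i$ in turn in the premise of (h1), cut with the corresponding premise of (h2), and display back. The induction hypothesis covers all these cuts.

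*Case 2: $A$ is principal in the last step of $\Gamma\rhd A\vdash V$.* Apply Lemma 1 to $\Gamma\rhd U\vdash A$, replacing $A^-$ by $V$, with $\Gamma_0=\Gamma'=\Gamma$. Hypothesis (H) follows from weakening and Case 1.

*Case 3: the general case.* Apply Lemma 1 to $\Gamma\rhd A\vdash V$, replacing $A^+$ by $U$. Hypothesis (H) follows from weakening and Case 2.

These transformations are effective, and they remove cuts one at a time, uppermost first.

For the subformula property, note that every metavariable of an applied rule occurs in its conclusion. So each formula in a premise judgement is a subformula of a formula in the conclusion judgement, context included. ∎

## 4. Frames

We recall the polarity semantics of LE-logics; see [GJLPT].

Let $W^+,W^-$ be nonempty sets with a relation $N$ between them, written symmetrically. For $P\subseteq W^s$, put

$$P'=\{v\in W^{-s}:uNv\text{ for all }u\in P\}.$$

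Sets of the form $P'$ are *stable*. A *frame* $F$ consists of these data and relations $R_h\subseteq\prod_{i=0}^nW^{s_i}$ whose one-coordinate sections are all stable.

A *concept* is a pair $c=(c^+,c^-)$ with $c^{-s}=(c^s)'$ for both $s$. Ordered by inclusion of $c^+$, the concepts form a complete lattice $\operatorname{Cm}F$. Meets intersect the positive parts, and joins intersect the negative parts. Define

$$h_i(\vec c)^{s_i}=\{w_i:R_h(\vec w)\text{ whenever }w_j\in c_j^{s_j}\text{ for all }j\ne i\}.$$

For every $i$, the inequality $c_i\le^{s_i}h_i(\vec c)$ says that $\prod_jc_j^{s_j}\subseteq R_h$. So $\operatorname{Cm}F$ is a complete LE with $h=h_0$ and residuals $h_i$. Validity in $F$ means validity in $\operatorname{Cm}F$.

A point $w\in W^s$ generates the concept $\bar w$ with $\bar w^{-s}=\{w\}'$. We have $w\in c^s$ iff $\bar w\le^sc$, and $c$ is the $\le^s$-join of these $\bar w$.

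We use two standard facts.

**(F1)** Let $\mathbb C$ be a complete LE, and let $e$ map $W^+$ onto a join-dense subset and $W^-$ onto a meet-dense subset. Define $uNv$ by $e(u)\le e(v)$, and $R_h(\vec w)$ by $e(w_0)\le^{s_0}h(e(w_1),\dots,e(w_n))$. This *induced frame* $F$ satisfies $\operatorname{Cm}F\cong\mathbb C$. Every frame is induced by $w\mapsto\bar w$.

For the lattices this is the basic theorem on concept lattices. The operations agree because they are determined by their values on dense sets.

**(F2)** The logic of a class $K$ of frames closed under ultraproducts, up to isomorphism, is elementary. The same holds for Kripke frames [G3, Theorem 2.1].

Indeed, by the Keisler–Shelah theorem, each model of the first-order theory of $K$ has an ultrapower isomorphic to a member of $K$. A refuting valuation passes to ultrapowers by Łoś's theorem.

### Truth of rules

In a complete LE, read $\vdash$ as $\le$. Read a rule as $\forall\vec X(\bigwedge\vec C\to S)$ and a contract as $\forall\vec a(\bigwedge\Delta\to S)$.

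Suppose the algebra satisfies $\mathcal R$ and $\Gamma\rhd S$. Induction on derivations shows that every interpretation of atoms and names satisfying $\Gamma$ satisfies $S$. The freshness condition justifies the quantifier $\forall\vec a$. We call this *algebraic soundness*.

For a pure expression $E$, let $F\models E$ mean the same as $\operatorname{Cm}F\models E$, except that names and metavariables of sort $s$ range only over $\{\bar w:w\in W^s\}$. By the formula for $h_i$, this is a first-order condition on $F$. This is the meaning of "true in $K$" in Theorem B.

**Lemma 2.** For a structural rule $R$, if $F\models R$ then $\operatorname{Cm}F\models R$.

*Proof.* Call moving a value of sort $s$ down in $\le^s$ *lowering* it. Lowering preserves the truth of sequents. Free metavariables occur only in aims. So, by simultaneous induction, lowering their values preserves the truth of contracts and the falsity of rules.

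We prove the following by simultaneous induction, for pure expressions whose free symbols denote points:

$$F\models R\ \Longrightarrow\ \operatorname{Cm}F\models R,\qquad \operatorname{Cm}F\models C\ \Longrightarrow\ F\models C.$$

The claim for $[S]^\Delta_{\vec a}$ follows directly from the claim for the members of $\Delta$.

Let $F\models\forall\vec X(\vec C\Rightarrow S)$, and suppose $\operatorname{Cm}F\models\vec C[\vec c]$. Take any points $\vec w$ obtained by lowering $\vec c$. Then $\operatorname{Cm}F\models\vec C[\vec w]$, so $F\models\vec C[\vec w]$, and hence $S[\vec w]$ holds.

Each $X_i$ occurs once in $S$. By residuation, $S$ is therefore equivalent to an inequality $X_i\le^st$ with $X_i$ absent from $t$. Taking joins one variable at a time gives $S[\vec c]$. ∎

## 5. Proof of Theorem B(1)

Contracts behave like intuitionistic implications. We therefore combine Kripke semantics for nested implications, as in Miller [Mi], with the semantic method of Okada [Ok] and its frame versions [CGT, GJLPT].

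A *model* $M$ consists of:

- a join-semilattice $(G,\sqcup,0)$ with least element $0$;
- nonempty sets $D^+,D^-$ with operations $h_i$ of the appropriate sorts;
- a relation $g\Vdash u\vdash v$ on $G\times D^+\times D^-$ that is upward closed in $g$ and, for each $g$, closed under the display rules.

Extend forcing to pure expressions with parameters from $D$, with bound symbols ranging over $D$:

- $g\Vdash[S]^\Delta_{\vec a}$ iff, for all $k\ge g$ and all $\vec a$, $\ k\Vdash\Delta$ implies $k\Vdash S$.
- $g\Vdash\forall\vec X(\vec C\Rightarrow S)$ iff, for all $k\ge g$ and all $\vec X$, $\ k\Vdash\vec C$ implies $k\Vdash S$.

An *$\mathcal R$-model* is a model with $0\Vdash\mathcal R$. The $\mathcal R$-models form an elementary class.

Define $F(M)$ by $W^s=G\times D^s$ and

$$(g,u)N(k,v)\iff g\sqcup k\Vdash u\bowtie v,$$

$$R_h\big((g_i,u_i)_{i}\big)\iff\textstyle\bigsqcup_ig_i\Vdash h_0(\vec u)\bowtie u_0.$$

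By the display rules, a section of $R_h$ in coordinate $i$ equals $\{(\bigsqcup_{j\ne i}g_j,h_i(\vec u))\}'$. So $F(M)$ is a frame. Its stable sets are upward closed in the $G$-coordinate. The construction $M\mapsto F(M)$ commutes with ultraproducts.

**Lemma 3.** If $M$ is an $\mathcal R$-model, then every sequent $A\vdash B$ derivable in $\mathbf D(\mathcal R)$ is valid in $F(M)$.

*Proof.* Fix a valuation $\|\cdot\|$ in $\operatorname{Cm}F(M)$. For structures whose names have been assigned elements of $D$, define sets increasing in $g$:

$$D_g(u)=\{u\},\qquad D_g(A^s)=\{u:(g,u)\in\|A\|^s\},$$

$$D_g(h_i(\vec U))=\{h_i(\vec u):u_j\in D_g(U_j)\text{ for }j\ne i\}.$$

Let $g\Vdash U\vdash V$ mean that $k\Vdash u\vdash v$ for all $k\ge g$, $u\in D_k(U)$ and $v\in D_k(V)$. This agrees with the original relation on pure sequents. Extend it to rules and contracts by the clauses above.

For $U$ of sort $s$ we have

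$$g\Vdash U\bowtie A\iff D_k(U)\subseteq D_k(A^s)\text{ for all }k\ge g.\tag{1}$$

The direction from right to left holds because $\|A\|$ is a concept. Conversely, take $u\in D_k(U)$ and $(l,v)\in\|A\|^{-s}$. The left side, used at $k\sqcup l$, gives $(k,u)N(l,v)$. So $(k,u)\in\|A\|^s$.

We show by induction on a derivation of $\Gamma\rhd S$ that $g\Vdash\Gamma$ implies $g\Vdash S$, for every $g$ and every assignment of names.

*Base rules.* Display steps are sound because $\Vdash$ is closed under them. The axioms and lattice rules follow from (1) and the description of meets and joins as intersections.

For (h1), take $k\ge g$, $v\in D_k(V)$ and $(g_i,u_i)\in\|A_i\|^{s_i}$. The premise, used at $k\sqcup\bigsqcup_ig_i$, gives $R_h((k,v),(g_1,u_1),\dots,(g_n,u_n))$. Hence $(k,v)\in\|h(\vec A)\|^{s_0}$, and (1) applies.

For (h2), take $k\ge g$, $u_i\in D_k(U_i)$ and $(k,v)\in\|h(\vec A)\|^{s_0}$. By (1), $(k,u_i)\in\|A_i\|^{s_i}$. Hence $k\Vdash h_0(\vec u)\bowtie v$.

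*Inception rules.* Suppose $R=\forall\vec X(\vec C\Rightarrow S_0)$ is applied to structures $\vec U$. We have $g\Vdash R$. The induction hypothesis, upward closure and freshness of names give $g\Vdash\vec C[\vec U]$.

The sequent $S_0$ is pure and contains each $X_i$ once. So it suffices to prove $k\Vdash S_0[\vec u]$ for all $k\ge g$ and $u_i\in D_k(U_i)$.

At any $l\ge k$, forcing a sequent $S_1[\vec U]$ implies forcing $S_1[\vec u]$. Simultaneous induction extends this to expressions in which $\vec X$ occurs only in aims:

$$l\Vdash C[\vec U]\Longrightarrow l\Vdash C[\vec u],\qquad l\Vdash R_1[\vec u]\Longrightarrow l\Vdash R_1[\vec U].$$

Thus $k\Vdash\vec C[\vec u]$. Since $g\Vdash R$, we get $k\Vdash S_0[\vec u]$. ∎

Call a model *syntactic* if $D$ is the algebra of structures and, for each $g$, the sequents forced at $g$ are closed under the base rules. From here on, structures in a syntactic model are simply elements of $D$. The extended forcing of Lemma 3 is not used again.

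**Lemma 4.** If $M$ is syntactic and $A\vdash B$ is valid in $F(M)$, then $0\Vdash A\vdash B$.

*Proof.* Let $\|p\|$ be the concept generated by $(0,p^+)$. It suffices to prove $(0,A^s)\in\|A\|^s$ for all $A$ and both $s$. This claim is equivalent to

$$(g,V)\in\|A\|^{-s}\ \Longrightarrow\ g\Vdash A^s\bowtie V.\tag{2}$$

We use induction on $A$. For atoms, $\top$ and $\bot$, one sign is immediate and the other is an axiom.

For $A_1\wedge A_2$, the sign $-$ follows from (2) and the right rule. By (2) and the left rule, $(0,(A_1\wedge A_2)^+)$ lies in both sets $\|A_i\|^+$, which gives the sign $+$. Disjunction is dual.

Let $A=h(\vec A)$. If $(g_i,U_i)\in\|A_i\|^{s_i}$ for $1\le i\le n$, then (2) and (h2) give $\bigsqcup_ig_i\Vdash h_0(\vec U)\bowtie A$. This proves the claim for the sign $s_0$.

If $(g,V)\in\|A\|^{s_0}$, then $(0,A_i^{s_i})\in\|A_i\|^{s_i}$ gives $g\Vdash h_0(\vec A)\bowtie V$. Rule (h1) then gives (2) for the sign $-s_0$. ∎

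Let $M_0$ be the syntactic model whose semilattice is the set of contexts under union, with $\Gamma\Vdash S$ iff $\Gamma\rhd S$. We claim:

- (i) if $R\in\mathcal R\cup\Gamma$, then $\Gamma\Vdash R$;
- (ii) if $\Gamma\Vdash C$, then $\Gamma\rhd C$.

Use simultaneous induction on the nesting of rules and contracts, which substitution does not change. For (i), premises forced at a larger context are derivable there by (ii), so $R$ applies. For (ii), let $C=[S]^\Delta_{\vec a}$ with $\vec a$ fresh. By (i), $\Gamma\cup\Delta$ forces $\Delta$, and so it forces $S$.

Thus $M_0$ is an $\mathcal R$-model. By Lemmas 3 and 4, $\mathbf D(\mathcal R)$ presents the logic of

$$\{F(M):M\text{ is an }\mathcal R\text{-model}\}.$$

This class is closed under ultraproducts, so its logic is elementary by (F2). ∎

## 6. Proof of Theorem B(2) and B(3)

Let the first-order theory $T$ define $K$, and let $\alpha=(A\vdash B)$. Suppose no single analytic structural rule true in $K$ yields a derivation of $\alpha$. We construct a frame in $K$ that refutes $\alpha$.

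We build a first-order theory and a context together, in the style of the Henkin proof of Craig interpolation. Names also serve as first-order constants for points. In this section, $\rhd$ refers to $\mathbf D(\emptyset)$.

### Good pairs

Fix names $a_0,b_0$ of sorts $+,-$, and let $Q$ be the sequent $a_0\vdash b_0$. It will play the role of falsum.

For a finite set $\Sigma$ of first-order sentences, let $\operatorname{Rul}(\Sigma)$ be the set of pure analytic rules without free metavariables that are true in all models of $T\cup\Sigma$. These rules may contain free names. Write $\Sigma;\Gamma\rhd S$ if $\Gamma\cup\Delta\rhd S$ for some finite $\Delta\subseteq\operatorname{Rul}(\Sigma)$.

Call $(\Sigma,\Gamma)$ *good* if $\neg(a_0Nb_0)\in\Sigma$ and $\Sigma;\Gamma\rhd Q$ fails. In that case $T\cup\Sigma$ is consistent, since otherwise the premise-free rule $(\Rightarrow Q)$ would belong to $\operatorname{Rul}(\Sigma)$.

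**Lemma 5.** The pair $\Sigma_0=\{\neg(a_0Nb_0)\}$, $\Gamma_0=\{a_0\preceq A,\ b_0\preceq B\}$ is good. Moreover, every good pair $(\Sigma,\Gamma)$ has the following properties.

(a) For each sentence $\varphi$, adding one of $\varphi,\neg\varphi$ to $\Sigma$ gives a good pair.

(b) If $\exists x\,\varphi(x)\in\Sigma$ and $c$ is a fresh name, adding $\varphi(c)$ to $\Sigma$ gives a good pair.

(c) If $\Sigma;\Gamma\rhd U\vdash V$ fails and $a,b$ are fresh names, then

$$\big(\Sigma\cup\{\neg(aNb)\},\ \Gamma\cup\{a\preceq U,\ b\preceq V\}\big)$$

is good.

*Proof.* Suppose $\Gamma_0\cup\Delta\rhd Q$ with $\Delta\subseteq\operatorname{Rul}(\Sigma_0)$. Let $\vec c$ list $a_0,b_0$ and all other free names of $\Delta$. Consider the analytic structural rule

$$\forall XY\,\Big([Q]_{\vec c}^{\,a_0\preceq X,\ b_0\preceq Y,\ \Delta}\Rightarrow X\vdash Y\Big).$$

It is true in $K$. Indeed, suppose points $X,Y$ falsify its conclusion. Interpret $a_0$ as $X$, $b_0$ as $Y$, and the other names arbitrarily. Then all the temporary rules hold and $Q$ fails, so the premise is false.

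One application of this rule below the assumed derivation gives $A\vdash B$. This contradicts our supposition, so the initial pair is good.

(a) Otherwise $\Gamma\cup\Delta_1\rhd Q$ and $\Gamma\cup\Delta_2\rhd Q$, where $\Delta_1\subseteq\operatorname{Rul}(\Sigma\cup\{\varphi\})$ and $\Delta_2\subseteq\operatorname{Rul}(\Sigma\cup\{\neg\varphi\})$. Every model of $T\cup\Sigma$ satisfies $\Delta_1$ or $\Delta_2$. Hence

$$\big([Q]^{\Delta_1},[Q]^{\Delta_2}\Rightarrow Q\big)\in\operatorname{Rul}(\Sigma).$$

This rule gives $\Sigma;\Gamma\rhd Q$, a contradiction.

(b) Otherwise $\Gamma\cup\Delta\rhd Q$ with $\Delta\subseteq\operatorname{Rul}(\Sigma\cup\{\varphi(c)\})$. In every model of $T\cup\Sigma$, some value of $c$ satisfies $\Delta$. Hence

$$\big([Q]^\Delta_c\Rightarrow Q\big)\in\operatorname{Rul}(\Sigma).$$

Since $c$ is not free in $\Gamma$, this rule gives $\Sigma;\Gamma\rhd Q$, a contradiction.

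(c) Otherwise $\Gamma\cup\{a\preceq U,b\preceq V\}\cup\Delta\rhd Q$ with $\Delta\subseteq\operatorname{Rul}(\Sigma\cup\{\neg(aNb)\})$. Then

$$\forall XY\,\Big([Q]_{a,b}^{\,a\preceq X,\ b\preceq Y,\ \Delta}\Rightarrow X\vdash Y\Big)\in\operatorname{Rul}(\Sigma).$$

To see this, suppose $X,Y$ falsify the conclusion in a model of $T\cup\Sigma$, and take $a=X$, $b=Y$. The temporary rules hold, and $Q$ fails because $\neg(a_0Nb_0)\in\Sigma$.

Applying this rule to $U,V$ gives $\Sigma;\Gamma\rhd U\vdash V$, a contradiction. ∎

### The countermodel

The languages are countable. So Lemma 5 gives an increasing chain of good pairs $(\Sigma_n,\Gamma_n)$ with three properties:

- every sentence is decided;
- every existential sentence in $\bigcup_n\Sigma_n$ receives a witness;
- every sequent $U\vdash V$ either satisfies $\Sigma_n;\Gamma_n\rhd U\vdash V$ for some $n$, or is treated as in (c).

By Henkin's construction, $T\cup\bigcup_n\Sigma_n$ has a model $F\in K$ in which every point is named.

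Let $M$ be the syntactic model with $G=\{0\}$ in which $S$ is forced iff $\Sigma_n;\Gamma_n\rhd S$ for some $n$. We identify the points of $F(M)$ with structures.

The sequent $Q$ is not forced. Neither is $A\vdash B$, since the two rules of $\Gamma_0$ turn it into $Q$. By Lemma 4, $\operatorname{Cm}F(M)$ refutes $\alpha$. It remains to prove $\operatorname{Cm}F(M)\cong\operatorname{Cm}F$.

*A pure sequent $S$ is forced iff it is true in $F$.* Its first-order translation is decided by some $\Sigma_n$. If it is true, then $(\Rightarrow S)\in\operatorname{Rul}(\Sigma_n)$, so it is forced. If it is false, then $(S\Rightarrow Q)\in\operatorname{Rul}(\Sigma_n)$, so it is not forced.

*The names are dense in $\operatorname{Cm}F(M)$.* Suppose $c\not\le d$. There are $U\in c^+$ and $V\in d^-$ such that $U\vdash V$ is not forced. This sequent was treated as in (c), with some names $a,b$. The rules $a\preceq U$ and $b\preceq V$ give

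$$\bar a\le\bar U\le c,\qquad d\le\bar V\le\bar b.$$

Since $a\vdash b$ is false in $F$, it is not forced, so $\bar a\not\le\bar b$. Hence $\bar a\not\le d$ and $c\not\le\bar b$. Thus the positive names are join-dense and the negative names are meet-dense.

The names are also dense in $\operatorname{Cm}F$, because every point is named. The two algebras induce the same frame on the set of names, since its relations are expressed by pure sequents. By (F1), the algebras are isomorphic. So $F$ refutes $\alpha$, which proves B(2).

For B(3), the rules $R_\alpha$ derive only sequents of $\operatorname{Log}K$, by Lemma 2 and algebraic soundness. By B(1), the derivable sequents form a logic. That logic contains $\mathrm{Ax}$, so it equals $\operatorname{Log}K$.

To compute $R_\alpha$, search simultaneously for an analytic structural rule, a first-order proof of it from $T$, and a derivation of $\alpha$ using it. By B(2) and first-order completeness, the search terminates. ∎

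## 7. Proof of Theorem C

Take $\mathcal F=\{\Diamond\}$ and $\mathcal G=\{\Box,\to\}$, with $\neg A=A\to\bot$. Identify a normal modal logic $\Lambda$ with $\{A\vdash B:A\to B\in\Lambda\}$.

The singletons and co-singletons of a Kripke frame are dense in its powerset algebra, so they induce a polarity-based frame with the same logic. This construction commutes with ultraproducts. So (F2) and Theorem B give the "if" direction.

Conversely, suppose $\Lambda$ is presented by some $\mathbf D(\mathcal R)$. By Theorem B, $\Lambda=\operatorname{Log}K$ for an elementary class $K$ of polarity-based frames. For $F\in K$, the algebra $\operatorname{Cm}F$ is a complete modal algebra in which $\Diamond$ preserves all joins. We adapt the saturation argument of Gehrke, Harding and Venema [GeHV].

Say that a Kripke frame $(I,\rho)$ is *represented* if, for some $F\in K$, there are pairwise disjoint nonzero elements $(e_x)_{x\in I}$ of $\operatorname{Cm}F$ such that

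$$\bigvee_xe_x=\top,\qquad\Diamond e_y=\bigvee_{x\rho y}e_x.\tag{3}$$

Then $P\mapsto\bigvee_{x\in P}e_x$ embeds the powerset algebra of $(I,\rho)$ into $\operatorname{Cm}F$. So represented frames validate $\Lambda$.

These conditions are first-order in $F$, $(I,\rho)$ and the relation $\{(w,x):w\in e_x^+\}$. Hence represented frames are closed under ultraproducts. By (F2), it suffices to refute each non-theorem on a represented frame.

Let $\mathbb A=\operatorname{Cm}F$, with $F\in K$, refute the given non-theorem. Let $I$ be the set of ultrafilters of $\mathbb A$, with $x\rho y$ iff $\Diamond c\in x$ for all $c\in y$. By the Jónsson–Tarski theorem, $(I,\rho)$ refutes it too.

Expand $F$ by predicates for both parts of each $c\in\mathbb A$, and take an $\omega$-saturated elementary extension. Its underlying frame $F^*$ lies in $K$, and the predicates give an embedding $c\mapsto c^*$ of $\mathbb A$ into $\operatorname{Cm}F^*$.

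Put $e_x=\bigwedge_{c\in x}c^*$. For a concept $d$ definable with finitely many parameters,

$$\big(d\wedge c^*\ne\bot\text{ for all }c\in x\big)\ \Longrightarrow\ d\wedge e_x\ne\bot.\tag{4}$$

This follows by realising the finitely satisfiable type which says that $w\in d^+\setminus\bot^+$ and $w\in(c^*)^+$ for all $c\in x$.

The elements $e_x$ are pairwise disjoint, and they are nonzero by (4). Given a positive point $w$ with $\bar w\ne\bot$, extend the proper filter $\{c:\bar w\le c^*\}$ to an ultrafilter $x$. Then (4) gives $\bar w\wedge e_x\ne\bot$. So no nonzero $\bar w$ lies below the complement of $\bigvee_xe_x$, and this join is $\top$.

If $x\rho y$ fails, choose $c\in y$ with $\neg\Diamond c\in x$. This gives $e_x\wedge\Diamond e_y=\bot$.

If $x\rho y$, we claim that $e_x\le\Diamond e_y$. Otherwise take $\bot\ne\bar w\le e_x\wedge\neg\Diamond e_y$. Put $d=\neg\Diamond_1(\neg\bar w)$, where $\Diamond_1$ is the residual of $\Diamond$. For every $z$,

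$$d\wedge z=\bot\iff\bar w\wedge\Diamond z=\bot.$$

For $c\in y$ we have $\bar w\le\Diamond c^*$, so $d\wedge c^*\ne\bot$. By (4), $d\wedge e_y\ne\bot$. Thus $\bar w\wedge\Diamond e_y\ne\bot$, a contradiction.

Since the $e_x$ partition $\top$, these two cases prove (3). ∎

## 8. Proof of Theorem D

For a sequent $S$, let ${\sim}S$ be the rule $\forall X'Y'(S\Rightarrow X'\vdash Y')$. Put

$$\mathsf P=\forall XY\,\big([X\vdash Y]^{{\sim}(X\vdash Y)}\Rightarrow X\vdash Y\big).$$

This rule is analytic and true in every complete LE. So algebraic soundness gives one inclusion.

Suppose $\alpha$ is not derivable in $\mathbf D(\mathcal R\cup\{\mathsf P\})$. Enumerate the contracts without free metavariables as $C_0,C_1,\dots$, and start with $\Gamma_0=\{{\sim}\alpha\}$.

At stage $n$, write $C_n=[S]^\Delta_{\vec a}$ with $\vec a$ fresh. If $\Gamma_n\rhd C_n$, put $\Gamma_{n+1}=\Gamma_n$. Otherwise put

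$$\Gamma_{n+1}=\Gamma_n\cup\Delta\cup\{{\sim}S\}.$$

By $\mathsf P$, this new context does not derive $S$, and $\Gamma_0$ does not derive $\alpha$. So no $\Gamma_n$ derives every sequent. Consequently, if ${\sim}S$ belongs to some $\Gamma_n$, then no $\Gamma_m$ derives $S$.

Let $M$ be the syntactic model with $G=\{0\}$ that forces the sequents derivable from some $\Gamma_n$. We claim:

- (i) every rule in $\mathcal R\cup\bigcup_n\Gamma_n$ is forced;
- (ii) every forced contract is derivable from some $\Gamma_n$.

Use simultaneous induction on nesting. Claim (i) follows from (ii) and weakening. For (ii), suppose $\Gamma_n\rhd C_n$ fails. Then the rules $\Delta$ added at stage $n$ are forced by (i), while $S$ is not forced. So $C_n$ is not forced.

The definitions give $h_i(\bar u_j)_{j\ne i}=\overline{h_i(\vec u)}$ in $\operatorname{Cm}F(M)$. Since $G$ has one element, forcing of structural rules therefore coincides with truth in $F(M)$. By (i) and Lemma 2, $\operatorname{Cm}F(M)$ satisfies $\mathcal R$. By Lemma 4, it refutes $\alpha$. ∎

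In particular, ALBA-generated rules are equivalent to their axioms on complete LEs [DGP, §2.3]. Together with $\mathsf P$, they therefore derive those axioms without cut. I do not prove that $\mathsf P$ can be omitted here.

## 9. Strictness and limits

### A finite calculus for a non-inductive logic

Consider Fine's logic [Fi]:

$$\Lambda=\mathbf K+\big(\Diamond\Box p\to\Diamond\Box(p\wedge q)\vee\Diamond\Box(p\wedge\neg q)\big).$$

Over $\mathbf K$, its axiom is equivalent to

$$\Diamond\Box p\vdash\Diamond\big(\Box p\wedge(\Diamond q\to\Box q)\big).\tag{5}$$

Fine showed that $\Lambda$ is determined by an elementary class, although the class of all its frames is not elementary. We recall short proofs.

The first-order condition is:

> (∗) If $x\rho y$, then some $z$ with $x\rho z$ satisfies $\rho[z]\subseteq\rho[y]$ and $|\rho[z]|\le1$.

Frames satisfying (∗) validate (5). Conversely, let $x\rho y$ in the canonical frame. Iterating the axiom gives

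$$\Diamond\Big(\Box B\wedge\bigwedge_{i\le n}(\Diamond B_i\to\Box B_i)\Big)\in x$$

whenever $\Box B\in y$, for any formulas $B_i$. So some successor $z$ of $x$ contains every $\Box B\in y$ and every formula $\Diamond B'\to\Box B'$. This $z$ witnesses (∗).

Next take a root that sees one point $y_P$ for each infinite $P\subseteq\mathbb N$. Let $y_P$ see exactly the members of $P$, and let these have no successors. This frame validates $\Lambda$, because every two-colouring of an infinite set has an infinite colour class.

A countable elementary subframe containing the root and $\mathbb N$ refutes $\Lambda$. Make $p$ true everywhere, and choose $q$ to split each of the countably many remaining sets $P$.

The Kripke frames of any set of inductive axioms form an elementary class. Hence **$\Lambda$ has no inductive axiomatisation**, finite or infinite.

By Theorem B, choose a finite set $\mathcal R_{\mathbf K}$ of rules true in all Kripke frames and presenting $\mathbf K$. Add the single rule

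$$\forall XY\,\big([\Diamond_0a\vdash Y]_a^{R_1,R_2}\Rightarrow\Diamond_0X\vdash Y\big),\tag{6}$$

where

$$R_1=\forall Y'\,(X\vdash\Box_0Y'\Rightarrow a\vdash\Box_0Y'),$$

$$R_2=\forall X'Y'\,(X'\vdash Y'\Rightarrow a\vdash\Diamond_0X'\to_0\Box_0Y').$$

Rule (6) holds in the powerset algebra of every frame satisfying (∗). Given $X$, let $a$ be the set of points $z$ with $|\rho[z]|\le1$ and $\rho[z]\subseteq\rho[X]$. Then $R_1$ and $R_2$ hold, and $\Diamond X\subseteq\Diamond a$.

To derive (5), take $X=\Box p$. Inside the contract, $R_1$ and the base rules give $a\vdash\Box p$. Applied to $q\vdash q$, rule $R_2$ and the base rules give $a\vdash\Diamond q\to\Box q$. Hence

$$\Diamond_0a\vdash\Diamond\big(\Box p\wedge(\Diamond q\to\Box q)\big).$$

Rules (6) and (h1) now yield (5). By Theorem B(1) and algebraic soundness, this finite calculus presents exactly $\Lambda$.

### Logics with no analytic inception calculus

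Modal logics of elementary classes of Kripke frames are canonical [Fi]. So Theorem C rules out every non-canonical logic, even when infinitely many rules are allowed. Examples are $\mathbf{GL}$ and the McKinsey logic [G1]. Canonicity is not sufficient, since some canonical logics are not determined by any elementary class [GoHV].

Likewise, an ultraproduct-closed class of polarities generates a lattice variety closed under canonical extensions [G2, Corollary 7.2]. Canonical extensions do not preserve modularity [Ha]. By Theorem B, the logic of modular lattices, in the lattice signature, has no analytic inception calculus.
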